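# The quantum Turing bifurcation as a phase transition at fixed quantum noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two conjugately coupled quantum van der Pol oscillators were found numerically to pass from quantum amplitude death to quantum oscillation death [arXiv:2106.07884]. We prove that in a large network this change becomes a phase transition of the steady state, with the nonlinear damping small but fixed. Just above the Turing threshold, every steady state on a bipartite expander has long-range order. The order parameter follows a square-root law, and a prepared pattern survives for a time exponential in the number of oscillators. Below the threshold the order parameter vanishes in the thermodynamic limit. This is proved on complete bipartite graphs for the original model, and on expanders of bounded degree when a very weak dephasing is present. The ratio of nonlinear damping to gain is unrestricted, so the transition also occurs in the deep quantum regime.

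## I. Introduction

In a Turing bifurcation, coupling destabilizes a uniform state and produces a stationary pattern [1]. Koseska, Volkov and Kurths showed that this mechanism connects the two ways in which coupled oscillators stop: homogeneous amplitude death and inhomogeneous oscillation death [2]. Both states have quantum versions, denoted QAD and QOD [3,4].

Bandyopadhyay, Khatun and Banerjee [5] reported the passage from QAD to QOD for two van der Pol oscillators with conjugate coupling [6]. Their evidence was the splitting of a numerically computed Wigner function, in the weak quantum regime where gain exceeds nonlinear damping. Related effects have since been studied in other few-mode systems [7–9]. A change in the shape of a few-mode Wigner function, however, implies neither a singularity of the steady state nor a lasting choice of pattern.

The closest rigorous work is that of Ikeda [10]. For a family of Lindblad lattices, it constructs stripe solutions of the limiting classical equations. It then proves that coherent states prepared on them retain Bragg order on bounded time intervals, in the semiclassical limit. Sharp transitions of single oscillators also require the nonlinearity to vanish [11]. At fixed nonlinearity, exact steady states are known for special globally interacting models [12], and bottleneck theorems give slow mixing when the steady state is already under control [13]. None of these results determines whether a quantum Turing pattern survives when time and network size grow at a fixed noise level.

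Here we answer this question for the model of Ref. [5] placed on a network. We work with the full master equation, without a Fokker–Planck truncation or a factorization ansatz.

## II. Network of coupled van der Pol oscillators

Take a connected, $d$-regular, bipartite graph with $N$ vertices. Let $A$ be its adjacency matrix divided by $d$, and let $s_j=\pm1$ label the two classes. The uniform vector and $s$ are eigenvectors of $A$ with eigenvalues $1$ and $-1$. Let $\lambda_*$ be the largest modulus of the remaining eigenvalues, with $\lambda_*=0$ for $N=2$. An overbar denotes the average over sites.

The classical amplitude equation is

$$\dot\alpha_j=\Big(-i\omega+\frac{k_1}{2}-k_2|\alpha_j|^2\Big)\alpha_j+\varepsilon\Big(\sum_kA_{jk}\,\mathrm{Im}\,\alpha_k-\mathrm{Re}\,\alpha_j\Big).\tag{1}$$

We set $\omega=1$ and assume $0\le k_1\le1/2$ and $k_2>0$. This includes the ratio $k_1=\omega/2$ of Ref. [5]. Put $g=k_1/2$, $\sqrt{k_2}\,\alpha_j=x_j+iy_j$, $z_j=(x_j,y_j)$ and $r_j=|z_j|$. Then

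$$\dot z_j=(Jz)_j-r_j^2z_j,\qquad J_\lambda=\begin{pmatrix}g-\varepsilon&1+\varepsilon\lambda\\-1&g\end{pmatrix},\tag{2}$$

where $J_\lambda$ is the action of $J$ on an eigenmode $\lambda$ of $A$. Its trace is $-\kappa$, with $\kappa=\varepsilon-k_1$, and its determinant is $\Delta_\lambda=1+g^2+\varepsilon(\lambda-g)$. The origin is stable for $k_1<\varepsilon<\varepsilon_c$, and the staggered mode becomes unstable at

$$\varepsilon_c=\frac{1+g^2}{1+g}.\tag{3}$$

In the units of Ref. [5] this equals $1.7$. The value $4/3$ quoted there belongs to the van der Pol equations before averaging, whereas the master equation corresponds to Eq. (1).

Define $p_j=x_j-gy_j$, $u_j=y_j-p_j/\kappa$, $\mathbf e=(g,1)$ and

$$U=\overline{su},\qquad S=\overline{|z-sU\mathbf e|^2},\qquad R=\overline{r^4}.$$

Thus $U$ is the amplitude of the staggered pattern and $S$ is the mean-square deviation from that pattern. For $\varepsilon>\varepsilon_c$ put

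$$\mu=\frac{(1+g)(\varepsilon-\varepsilon_c)}{\kappa},\quad b=1+g^2,\quad f(U)=\mu U-bU^3,\quad U_*=\sqrt{\mu/b}.$$

With the matrix $\Delta=\Delta_0+\varepsilon A$, our Lyapunov function is

$$V=\overline{p^2+\kappa^4u^2+y\,(\Delta y)}.\tag{4}$$

Throughout, $\delta\in(0,1/3)$ is fixed. The positive constants $c,C,K,\mu_0,k_0$ depend only on $\delta$, and $c,C$ may change from line to line.

**Lemma 1.** In both of the following cases, $c\,\overline{r^2}\le V\le C\,\overline{r^2}$.

(a) If $k_1+\delta\le\varepsilon\le\varepsilon_c-\delta$, then $\dot V\le-c(V+R)$.

(b) If $\lambda_*\le1-\delta$ and $0<\mu\le\mu_0$, then

$$|\dot U-f(U)|+K\dot V\le C\mu^2-2(S+R).\tag{5}$$

*Proof.* The form $p^2+\kappa^4u^2$ is positive definite. The matrix $\Delta$ is positive in case (a) and at least $-C\mu$ in case (b). This gives the bounds on $V$.

The linear flow is $\dot y=-p$, $\dot p=-\kappa p+\Delta y$. Mode $\lambda$ contributes to $\dot V$ the amount

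$$-2\kappa p^2-2\kappa^3\Delta_\lambda y^2+2\kappa^2\Delta_\lambda py\le-\tfrac12\kappa p^2-2\kappa^3\Delta_\lambda\big(1-\tfrac13\Delta_\lambda\big)y^2.$$

Here $\Delta_\lambda\le9/4$. The linear contribution is therefore at most $-cV$ in case (a). In case (b) only the staggered $y$ component is undamped, and the contribution is at most $-cS+C\mu\,(\overline{sy})^2$.

The cubic terms contribute $-2\mathcal N$, where

$$\mathcal N=\overline{r^2(p^2+\kappa^4u^2+\Delta_{-1}y^2)}+\varepsilon\,\overline{r^2y\,(y+Ay)}.$$

On an edge $\{1,2\}$ with $h=|y_2|-|y_1|\ge0$,

$$(r_1^2y_1+r_2^2y_2)(y_1+y_2)\ge h\big(r_2^2|y_2|-r_1^2|y_1|\big)\ge3h^2y_1^2-h|y_1|x_1^2\ge-\frac{x_1^4}{12}.$$

Sum over edges and use $x^4\le r^2(4p^2+y^2/12)$. For $\varepsilon\le\varepsilon_c\le1$ this gives

$$\mathcal N\ge\overline{r^2\big[\tfrac23p^2+\kappa^4u^2+(\Delta_{-1}-\tfrac1{144})y^2\big]}.$$

The bracket is positive definite. If $\kappa\ge1/3$, minimizing its first two terms over $p$ gives $\kappa^4y^2/(1+3\kappa^2/2)\ge2y^2/189$. If $\kappa<1/3$, then $\Delta_{-1}\ge\varepsilon_c-\varepsilon>1/60$, because $\varepsilon_c-k_1\ge0.35$. Hence $\mathcal N\ge cR$, which proves (a).

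By Hölder's inequality, $\mathcal N\ge cR$ persists slightly above $\varepsilon_c$. Since $(\overline{sy})^4\le R$, we obtain $\dot V\le-c(S+R)+C\mu^2$ there. Finally, $\dot U=\mu\,\overline{sy}-\overline{sr^2u}$. Writing $z=sU\mathbf e+w$,

$$|\dot U-f(U)|\le C\mu\sqrt S+C\,\overline{U^2|w|+|w|^3}\le\mu^2+C(S+R).$$

Taking $K$ large proves (5). ∎

The quantum network obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_j\Big(k_1\mathcal D[a_j^\dagger]+\varepsilon\mathcal D[a_j]+k_2\mathcal D[a_j^2]+k_3\mathcal D[n_j]\Big)\rho,\tag{6}$$

$$H=\sum_j\Big[n_j-\frac{i\varepsilon}{4}(a_j^{\dagger2}-a_j^2)\Big]+\varepsilon\sum_{j,k}A_{jk}q_jq_k.$$

Here $n_j=a_j^\dagger a_j$, $q_j=(a_j-a_j^\dagger)/2i$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We allow a dephasing rate $0\le k_3\le k_2$. For $N=2$ and $k_3=0$, Eq. (6) is exactly the master equation of Ref. [5].

The staggered quadrature

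$$M=\frac1N\sum_js_jq_j$$

is odd under the parity symmetry $a_j\to-a_j$ of Eq. (6). Long-range order means that $\langle M^2\rangle$ stays positive as $N\to\infty$.

## III. Results

### A. The phase transition

We write $\mathbb P$ and $\mathbb E$ for probability and expectation with respect to the Husimi function of $\rho$. This is the distribution of outcomes of heterodyne measurements on all oscillators.

**Theorem 1 (QOD).** Let $\lambda_*\le1-\delta$, $\sqrt{k_2}\le\mu\le\mu_0$ and $0\le k_3\le k_2$. Put $\Lambda=N\mu^2/k_2$.

(a) Every steady state is concentrated on the two staggered patterns:

$$\mathbb P\big(\big||U|-U_*\big|>\delta U_*\big)\le Ce^{-c\Lambda},\qquad\mathbb ES\le C\mu^2.$$

(b) Every steady state satisfies

$$\Big|\frac{k_2\langle M^2\rangle}{U_*^2}-1\Big|\le\delta+Ce^{-c\Lambda}.$$

(c) Start from the coherent state centred at $z_j=s_jU_*\mathbf e$. Then at every time $t$,

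$$\mathbb P\big(U<(1-\delta)U_*\big)\le C(1+\mu t)e^{-c\Lambda}.$$

**Theorem 2 (QAD).** Let $k_1+\delta\le\varepsilon\le\varepsilon_c-\delta$ and $k_2\le k_0$.

(a) Suppose that $k_2^2/k_0\le k_3\le k_2$ and

$$\lambda_*\le\lambda_0(\varepsilon)-\delta,\qquad\lambda_0(\varepsilon)=\Big(1-\frac{k_1}{\varepsilon}\Big)\sqrt{1-\frac{\varepsilon^2}{4}}.$$

Then the steady state is unique and $\langle M^2\rangle\le C/N$. Moreover, $|\langle M\rangle_t|\le Ce^{-ct}\langle\overline n\rangle_0^{1/2}$.

(b) Suppose that $k_3=0$ and the graph is complete bipartite. Then $\langle M^2\rangle\to0$ as $N\to\infty$, for any choice of steady states.

**Corollary.** Take complete bipartite graphs with $k_3=0$, or any growing family with $\sup\lambda_*<\lambda_0(\varepsilon_c)$ and $k_3$ as in Theorem 2(a). Fix a small $\delta$, and then a sufficiently small $k_2>0$. As $N\to\infty$, the steady-state value of $\langle M^2\rangle$

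- tends to zero for $\varepsilon_c-2\delta\le\varepsilon\le\varepsilon_c-\delta$;
- stays bounded away from zero for $\varepsilon_c+C\sqrt{k_2}\le\varepsilon\le\varepsilon_c+c$.

The limiting order parameter is therefore not analytic in $\varepsilon$ across the window between these intervals.

Bipartite graphs with $\lambda_*\le2\sqrt{d-1}/d$ exist in infinite families for every $d\ge3$ [14]. Theorem 1 thus applies already at degree $3$. The corollary applies at degree $28$ for $k_1=1/2$, and at degree $5$ for small $k_1$. Since the constants do not depend on $k_1$, the ratio $k_2/k_1$ can be arbitrarily large.

### B. Phase-space form of the master equation

For a function $\phi$ of the amplitudes, let $\hat\phi=\int\phi\,|\alpha\rangle\langle\alpha|\,d^{2N}\alpha/\pi^N$, so that $\mathrm{Tr}\,\rho\hat\phi=\mathbb E\phi$. The map $\phi\mapsto\hat\phi$ preserves positivity, also for matrix-valued $\phi$. With $\partial=\partial/\partial\alpha$ and $\partial^*=\partial/\partial\alpha^*$, the products $a\hat\phi$, $\hat\phi a^\dagger$, $a^\dagger\hat\phi$ and $\hat\phi a$ have symbols

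$$\alpha\phi,\qquad\alpha^*\phi,\qquad(\alpha^*-\partial)\phi,\qquad(\alpha-\partial^*)\phi.\tag{7}$$

These rules give an exact equation $\frac{d}{dt}\mathbb E\phi=\mathbb E\,\mathcal G\phi$. Dephasing contributes $-\frac12k_3(\alpha\partial-\alpha^*\partial^*)^2$ to $\mathcal G$ at each site. Two-photon loss contributes $k_2$ times

$$(2-|\alpha|^2)(\alpha\partial+\alpha^*\partial^*)+4(|\alpha|^2-1)\partial\partial^*+\tfrac12(\alpha^2\partial^2+\alpha^{*2}\partial^{*2})-2(\alpha\partial+\alpha^*\partial^*)\partial\partial^*+\partial^2\partial^{*2}.$$

In the variables $z$, with $\dot\phi$ the derivative along Eq. (2),

$$\mathcal G\phi=\dot\phi+\frac{k_2}{2}\nabla\!\cdot\!D\nabla\phi+\sum_jO\Big(k_2r_j|\nabla_j\phi|+(k_2r_j^2+k_2^2)|\nabla_j^2\phi|+k_2^2r_j|\nabla_j^3\phi|+k_2^3|\nabla_j^4\phi|\Big),\tag{8}$$

where $D=[(k_1+\varepsilon)I-J-J^T]/4$.

The operator $\mathcal G$ is of fourth order and does not generate a classical random process. The Husimi function is nevertheless positive, so any pointwise inequality for $\mathcal G\phi$ can be averaged. This lets us use the Lyapunov and scale-function methods of diffusion theory [15].

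Equation (8) gives $\mathcal G\,\overline{r^{2m}}\le-m\,\overline{r^{2m+2}}+C_m$ for every $m$. Polynomial Lindbladians that increase photon-number moments at most exponentially generate trace-preserving semigroups that keep these moments finite [16]. The stronger bound here also shows that steady states exist and have all site-averaged moments bounded uniformly in $N$. Initial states are taken to have finite moments.

### C. Long-range order in the QOD state

We now prove Theorem 1, decreasing $\mu_0$ whenever necessary. Note that $k_2\le\mu^2$ and $\Lambda\ge1$. Equations (5) and (8) give

$$\mathcal GV\le-c(S+R)+C\mu^2.\tag{9}$$

Hence $\mathbb E(S+R)\le C\mu^2$ in a steady state.

*A reaction coordinate.* Choose $C_1\ge1$ with $2KV\le C_1(U^2+S)$, and a constant $U_0$ small compared with $1/C_1$. Let $\chi$ be smooth and odd, with $0\le\chi'\le1$, $\chi(U)=U$ for $|U|\le U_0$, and $\chi'=0$ for $|U|\ge2U_0$. Set

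$$Z=\chi(U)-KV,\qquad\zeta=Z/U_*,\qquad F(\zeta)=\min(\zeta-\zeta^3,1).$$

By Eq. (5), $\dot Z\ge\chi'(U)f(U)+2(S+R)-C\mu^2$. We claim that for $\zeta\le2$,

$$\chi'(U)f(U)+S+R\ge\mu U_*F(\zeta)-C\mu^2.\tag{10}$$

There are four cases.

1. If $U\le-U_0$ or $U\ge2U_0$, then $\chi'f\ge0$ and $R\ge cU_0^4\ge\mu U_*$.
2. If $-U_0\le U\le-16U_*$, then $f(U)\ge\mu U_*$.
3. If $16U_*\le U\le2U_0$, then $KV\ge U/2-2U_*\ge3U/8$. Since $C_1U^2\le U/8$, we get $S\ge U/4C_1\ge bU^3+\mu U_*$.
4. If $|U|\le16U_*$, then $|f(U)|\le C\mu U_*$. Either $S\ge(C+1)\mu U_*$, which suffices, or $U-Z=KV=O(\mu)$ and so $f(U)=f(Z)+O(\mu^2)$.

*A barrier inequality.* Put $\eta=k_2/N$. We have $N|\nabla_jZ|\le C[1+r_j+(Ar)_j]$ and $N|\nabla_j^mZ|\le C$ for $m=2,3,4$. Also $|\nabla\cdot D\nabla Z|\le C$. The chain rule and Hölder's inequality turn Eq. (8) into

$$\mathcal G\Psi(Z)=\Psi'\big[\dot Z+O(k_2(1+R))\big]+\eta\Psi''\big[D_0+O(k_2+R^{1/4}+R)\big]+O\big((\eta^2|\Psi'''|+\eta^3|\Psi''''|)(1+R)\big).\tag{11}$$

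To identify $D_0$, write $u_j=\ell\cdot z_j$. Since $\ell^TJ_{-1}=(0,\mu)$,

$$D_0=\tfrac18\big[(k_1+\varepsilon)|\ell|^2-2\mu\ell_y\big]\ge c.$$

Choose $\Psi'(Z)=e^{-\Lambda\varphi(\zeta)}$, where $\varphi$ is smooth and $\varphi'$ has compact support. Then $\eta\Psi''=-b\mu U_*\varphi'\Psi'$, and the last term of Eq. (11) is $O(\mu^3(1+R))\Psi'$. Because $C\mu^{3/2}R^{1/4}\le R/2+C'\mu^2$, all errors together are at most $(R+C\mu^2)\Psi'$. Equation (10) now gives

$$\mathcal G\Psi\ge\mu U_*\Psi'\big[F-bD_0\varphi'-C\sqrt\mu\,\big]\qquad(\zeta\le2).$$

For all $\zeta$, the bound $|f(U)|\le C(\mu^{3/2}+R^{3/4})$ gives $\mathcal G\Psi\ge-C\mu^{3/2}(1+R/\mu^2)\Psi'$.

Suppose that $F-bD_0\varphi'\ge2\nu>0$ on a set $\mathcal I\subset(-\infty,2]$ and that $\varphi\ge0$ outside $\mathcal I$. Averaging the last two bounds yields

$$\frac d{dt}\mathbb E\Psi\ge\nu\mu U_*\,\mathbb E\big[e^{-\Lambda\varphi}\,1_{\zeta\in\mathcal I}\big]-C\mu^{3/2}\Big(1+\frac{\mathbb ER}{\mu^2}\Big).\tag{12}$$

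*Proof of (a).* Take $\mathcal I=(-\infty,-1-\delta/2]\cup[-1+\delta/2,1-\delta/2]$. On the second interval let

$$bD_0\varphi=\tfrac14\big[(\delta-\delta^2/4)^2-(1-\zeta^2)^2\big]+2\nu(1-\zeta).$$

Then $F-bD_0\varphi'=2\nu$, and $\varphi>0$ at both ends. For small $\nu$, also $\varphi\le-c$ on $|\zeta|\le1-\delta$.

On the first interval $F\ge c$. There let $\varphi$ equal a small negative constant up to $-1-\delta$ and rise to zero at $-1-\delta/2$. Extend $\varphi$ smoothly with nonnegative values outside $\mathcal I$.

In a steady state, Eq. (12) gives

$$\mathbb P\big(\zeta\le-1-\delta\ \text{ or }\ |\zeta|\le1-\delta\big)\le Ce^{-c\Lambda}.$$

The same argument applies with $U$ replaced by $-U$, with $K$ replaced by $2K$, or with both changes. Outside the four exceptional events,

$$|\chi(U)|+2KV<(1+\delta)U_*.$$

Thus $|\chi(U)|-KV>-(1+\delta)U_*/2>-(1-\delta)U_*$. The central interval is excluded, so $|\chi(U)|-KV>(1-\delta)U_*$. Since $\chi(U)=U$ in this range, (a) follows.

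*Proof of (b).* The rules (7) give $k_2\langle M^2\rangle=\mathbb E(\overline{sy})^2-k_2/4N$. We also have $\mathbb E(\overline{sy}-U)^2\le C\,\mathbb ES\le C\mu^2$ and $\mathbb EU^4\le C\mu^2$. Apply (a) with $\delta/4$, and use the Cauchy–Schwarz inequality on the exceptional event.

*Proof of (c).* Take $\mathcal I=[1-\delta,1-\delta/2]$, where $F\ge c$. Let $\varphi\le0$ be a small bump supported in $\mathcal I$. Then $\Psi=Z+\Gamma\Theta$, where $\Theta$ increases from $0$ to $1$ across $\mathcal I$ and $\Gamma\ge cU_*e^{c\Lambda}$.

Initially $\mathbb EV\le C\mu$. Equation (9) and $R\ge cV^2$ preserve this bound, so $\mathbb E|Z|\le C\sqrt\mu$ at all times. Equation (9) also gives $\int_0^t\mathbb ER\le C(\mu+\mu^2t)$. Integrating Eq. (12),

$$\mathbb E_t\Theta\ge\mathbb E_0\Theta-C(1+\mu t)e^{-c\Lambda}.$$

The initial Husimi function is Gaussian, with variance $k_2/2$ in each coordinate. Both $U$ and $\sqrt V$ have Lipschitz constants at most $C/\sqrt N$. Gaussian concentration therefore gives $\mathbb E_0\Theta\ge1-Ce^{-c\Lambda}$. Finally, $\Theta>0$ implies $U\ge Z>(1-\delta)U_*$. ∎

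### D. Absence of order in the QAD state at bounded degree

To prove Theorem 2(a), we construct a classical contraction metric [17] and use it in a gradient estimate of Bakry–Émery type [18]. Commutators take the place of derivatives, as in Ref. [19].

*The metric.* At every site let

$$P=\begin{pmatrix}1&\varepsilon/2\\\varepsilon/2&1\end{pmatrix}.$$

For $\xi\in\mathbb R^2$,

$$\xi\cdot PJ_\lambda^T\xi=-\frac\kappa2\,\xi\cdot P\xi+\varepsilon\lambda(P\xi)_y\xi_x,\qquad\xi\cdot P\xi=(P\xi)_y^2+\Big(1-\frac{\varepsilon^2}4\Big)\xi_x^2.$$

The first form is therefore negative definite for $|\lambda|<\lambda_0$. The modes $\lambda=\pm1$ are stable and have their own Lyapunov matrices. Hence there is a bounded symmetric matrix $B$, supported on those two modes, such that for $\xi\in\mathbb R^{2N}$

$$P+B\ge c,\qquad\xi\cdot(P+B)J^T\xi\le-c|\xi|^2,\qquad|(B\xi)_j|\le C|\xi|/\sqrt N.$$

The Jacobian of the cubic damping is $-\Xi$, with blocks $\Xi_j=r_j^2I+2z_jz_j^T$. Each block is $r_j^2$ times the sum of $2I$ and a reflection. For a unit vector $\xi\in\mathbb R^2$ and $h=2\xi_x\xi_y$,

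$$4(\xi\cdot P\xi)^2-|P\xi|^2=3+3\varepsilon h+\varepsilon^2h^2-\varepsilon^2/4\ge3(1-\varepsilon/2)^2.$$

It follows that $\xi_j\cdot P\Xi_j\xi_j\ge cr_j^2|\xi_j|^2$.

Put $\vartheta=1/(1+V)$ and $W(V)=e^{m\vartheta}(P+\vartheta B)$. We have $1-\vartheta=\vartheta V$ and

$$\vartheta\,|\xi\cdot B\Xi\xi|\le\frac c2\sum_jr_j^2|\xi_j|^2+C\vartheta^2V|\xi|^2.$$

Therefore

$$2\xi\cdot(P+\vartheta B)(\Xi-J^T)\xi\ge(c-C\vartheta V)|\xi|^2+c\sum_jr_j^2|\xi_j|^2.$$

For large $m$, Lemma 1(a) gives $W'\dot V\ge cm\,e^{m\vartheta}\vartheta^2(V+R)$. Also $\vartheta^2(V+R)\ge c\vartheta V$. Fixing $m$ large, we obtain $c\le W\le C$ and

$$\xi\cdot\big[W'\dot V+2W(\Xi-J^T)\big]\xi\ge c(1+\vartheta^2R)|\xi|^2+c\sum_jr_j^2|\xi_j|^2.\tag{13}$$

*The quantum gradient.* For a Hermitian observable $X$, let $X_\tau=e^{\tau\mathcal L^\dagger}X$ and $v_j=[a_j,X_\tau]$. Let $\mathbf v$ be the column with blocks $\mathbf v_j=(v_j,v_j^\dagger)$. By Eq. (7), this is the gradient in the complex basis. We express the matrices above in the same basis.

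Commuting $a_j$ through $\mathcal L^\dagger$ gives $\dot{\mathbf v}=\mathcal L^\dagger\mathbf v+J^T\mathbf v-\mathbf h$. With the site index omitted,

$$\mathbf h=k_2\begin{pmatrix}2n&a^2\\a^{\dagger2}&2n\end{pmatrix}\mathbf v+k_2a^\dagger[\mathbf v,a]+k_2\begin{pmatrix}[v^\dagger,a^2]\\ [v^\dagger,n]\end{pmatrix}+k_3\begin{pmatrix}v/2-[v,n]\\v^\dagger/2+[v^\dagger,n]\end{pmatrix}.\tag{14}$$

The first term is the quantum version of $\Xi$.

Let $L$ run over the jump operators of Eq. (6), with rates $\gamma_L$, and put $\mathbf c_L=[\mathbf v,L]$. Define $\mathcal E(\tau)=\mathrm{Tr}\,\rho_{t-\tau}\mathbf v^\dagger\hat W\mathbf v$. The identity

$$\mathcal L^\dagger(XY)=(\mathcal L^\dagger X)Y+X\mathcal L^\dagger Y+\sum_L\gamma_L[L^\dagger,X][Y,L],$$

used twice, yields

$$-\mathcal E'=\Big\langle\mathbf v^\dagger\widehat{\mathcal GW}\mathbf v+2\,\mathrm{Re}\,\mathbf v^\dagger\hat W(\mathbf h-J^T\mathbf v)+\sum_L\gamma_L\big(\mathbf c_L^\dagger\hat W\mathbf c_L+2\,\mathrm{Re}\,\mathbf c_L^\dagger[\hat W,L]\mathbf v\big)\Big\rangle.$$

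This is a Hermitian form in $\mathbf v$ and the $\mathbf c_L$. By positivity of $\phi\mapsto\hat\phi$, it suffices to bound its matrix symbol on numerical vectors $\xi$ and $\beta_L$. The leading part is the left side of Eq. (13) plus $\sum_L\gamma_L\beta_L^\dagger W\beta_L$.

For the remainder, we use that the first four derivatives of $W$ with respect to $V$ are $O(\vartheta^2)$. We also use $N|\nabla_jV|\le C[r_j+(Ar)_j]$, which implies $r_j|\nabla_jV|\le CV$. There are three kinds of terms.

1. By Eq. (8), $\mathcal GW-W'\dot V=O(k_2(1+\vartheta^2R))$.
2. The ordering corrections from the first term of Eq. (14) are $O(k_2)$ in matrix norm, by Eq. (7). So is the term $k_3\mathbf v/2$.
3. Terms linear in $\beta_L$ are absorbed into half of $\gamma_L\beta_L^\dagger W\beta_L$ by completing the square.

In the third step, the commutators $[\hat W,L]$ cost at most

$$Ck_2\vartheta^4\sum_j(1+r_j^2)|\nabla_jV|^2\,|\xi|^2+Ck_2^3\sum_j|\nabla_j^2W|^2\,|\xi|^2\le Ck_2(1+\vartheta^2R)|\xi|^2.$$

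The commutators in Eq. (14) cost at most

$$C\sum_j\Big(k_2r_j^2+k_2+\frac{k_2^2}{k_3}\Big)|(W\xi)_j|^2\le Ck_0\Big(|\xi|^2+\sum_jr_j^2|\xi_j|^2\Big).$$

The term $[v^\dagger,n]$ is the only place where dephasing is needed. For small $k_0$, Eq. (13) dominates all the remainders, and

$$-\mathcal E'\ge c\mathcal F,\qquad\mathcal F=\Big\langle\mathbf v^\dagger\mathbf v+k_2\sum_j\mathbf v_j^\dagger a_ja_j^\dagger\mathbf v_j+\sum_L\gamma_L\mathbf c_L^\dagger\mathbf c_L\Big\rangle\ge c\mathcal E.\tag{15}$$

The initial state is arbitrary, so $\|\mathbf v(t)\|\le Ce^{-ct}\|\mathbf v(0)\|$, where $\|\mathbf v\|^2=\|\mathbf v^\dagger\mathbf v\|$.

*Relaxation and uniqueness.* Let $\hat N=\sum_jn_j$. Connect a state to the vacuum by pure one-photon loss, under which $\langle\hat N\rangle$ decays as $e^{-\tau}$. Since $\mathcal D[a_j]^\dagger X_t=-\mathrm{Re}\,a_j^\dagger v_j$, the Cauchy–Schwarz inequality gives

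$$|\mathrm{Tr}\,\rho X_t-\langle0|X_t|0\rangle|\le2\langle\hat N\rangle^{1/2}\|\mathbf v(t)\|.$$

For $X=M$, parity gives $\langle0|X_t|0\rangle=0$, and $\|\mathbf v(0)\|\le N^{-1/2}$. This proves the relaxation bound. Next take the real and imaginary parts of displacement operators. Every steady state then has the same characteristic function, namely the limit reached from the vacuum.

*Fluctuations.* Start from the vacuum and take $X=M$. The product identity gives

$$\langle M^2\rangle_t=\|X_t|0\rangle\|^2+\int_0^t\sum_L\gamma_L\big\langle[X_\tau,L]^\dagger[X_\tau,L]\big\rangle_{t-\tau}\,d\tau.$$

Since $1-|0\rangle\langle0|\le\hat N$, the first term is at most $\sum_j\|v_j|0\rangle\|^2\le C/N$. The integrand is at most $C\mathcal F$, because

$$[X,a^2]=-2av-[v,a],\qquad[X,n]=av^\dagger+[v^\dagger,a]-a^\dagger v.$$

Equation (15) bounds its integral by $C\mathcal E(0)\le C/N$. Letting $t\to\infty$ and using lower semicontinuity gives $\langle M^2\rangle\le C/N$ in the steady state.

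*Domains.* These operator products are legitimate provided $Y=(1+\hat N)^4X_t(1+\hat N)^{-l}$ is bounded on finite time intervals for some $l$. To check this, write the conjugated Heisenberg equation as

$$\dot Y=G_1^\dagger Y+YG_2+\sum L_1^\dagger YL_2.$$

Rescale the one-photon loss operators by $2^{-1/2}$ on the left and by $2^{1/2}$ on the right. For $i=1$, the operator $G_i+G_i^\dagger+\sum L_i^\dagger L_i$ is then at most $(Ck_2-\varepsilon/2)\hat N$ plus a constant. For $i=2$, it is at most $(\varepsilon-lk_2/N)\hat N$ plus a constant. These additive constants may depend on $N$ and $l$.

Both operators are bounded above when $k_2$ is small and $l$ is large. As $Y$ evolves by a corner of a completely positive semigroup, its norm grows at most exponentially. The bound holds for every Fock-space truncation and passes to the limit. ∎

### E. Absence of order without dephasing

For Theorem 2(b), we first prove a one-oscillator contraction in the spirit of Harris' theorem [20]. Let $\mathcal L_0$ be the one-site part of Eq. (6), with $k_3=0$.

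The form $x^2-\varepsilon xy+y^2$ decays at rate $\kappa$ under $J_0$. By Eq. (8), the functions $T_m=[1+(x^2-\varepsilon xy+y^2)/k_2]^m$ satisfy $\mathcal GT_m\le-cT_m+C$ for $m\le4$, uniformly in small $k_2$. This remains true if a bounded multiple of $q$ is added to the Hamiltonian. In particular, for positive $\rho$,

$$\mathrm{Tr}\,(1+n)^me^{t\mathcal L_0}\rho\le Ce^{-ct}\,\mathrm{Tr}\,(1+n)^m\rho+C\,\mathrm{Tr}\,\rho.\tag{16}$$

Let $\|Y\|_w=\|(1+n)Y(1+n)\|_1$. We claim that for traceless Hermitian $Y$,

$$\|e^{t\mathcal L_0}Y\|_w\le Ce^{-ct}\|Y\|_w.\tag{17}$$

Let $\sigma$ be the Gaussian steady state at $k_2=0$. After diagonalizing $(1+n)Y(1+n)$, it suffices to find $t_0$ such that

$$\big\|e^{t_0\mathcal L_0}|\psi\rangle\langle\psi|-\|\psi\|^2\sigma\big\|_w\le\tfrac12\quad\text{whenever}\quad\|(1+n)\psi\|=1.$$

Split $\psi$ at photon number $n_0$. By Eq. (16), the high part contributes at most $C(e^{-ct_0}+n_0^{-2})$. By complete positivity and the Cauchy–Schwarz inequality, the cross terms contribute at most a constant times the square root of this.

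The low part lies in a finite-dimensional space. At $k_2=0$ it relaxes uniformly to its multiple of $\sigma$, because $J_0$ is stable. By Duhamel's formula, turning on $k_2$ changes it by $O(k_2t_0)$ in trace norm, for fixed $n_0$. The fourth-moment bound (16) upgrades both convergences to $\|\cdot\|_w$. Choosing $n_0$, then $t_0$, then $k_0$ proves Eq. (17).

Now symmetrize the steady state within each class of the graph, which leaves $\langle M^2\rangle$ unchanged. By the moment bounds, every sequence $N\to\infty$ has a subsequence along which all finite marginals and their moments converge. By the quantum de Finetti theorem, an infinitely exchangeable state is a mixture of tensor powers [21]. The limit is therefore described by a random pair of one-oscillator states $\rho_\pm$.

Write $O^\pm=\mathrm{Tr}\,\rho_\pm O$, and let $\|\cdot\|_2$ be the root mean square over the mixture. Stationarity of products of observables on distinct sites shows that $\dot\Phi$ has mean zero for every polynomial $\Phi$ in such variables, where

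$$\dot O^\pm=(\mathcal L_0^\dagger O)^\pm+2\varepsilon\,q^\mp\,(i[q,O])^\pm.\tag{18}$$

Lemma 1(a) and Eq. (8) give $\limsup_N\mathbb EV^m\le(Ck_2)^m$ for every $m$. Indeed, all terms with two or more derivatives of the power carry a factor $1/N$. Hence $|q^\pm|\le C$ almost surely. Taking $\Phi=(\hat T_4^\pm)^m$ and letting $m\to\infty$ then gives $\mathrm{Tr}\,\rho_\pm(1+n)^4\le C$ almost surely.

Let $O$ be the real or imaginary part of $a^\dagger a^2$, and let $O_t=e^{t\mathcal L_0^\dagger}O$. Since $O$ is odd under parity, it detects only the odd part of a state, which is traceless. Equation (17) thus gives $\pm O_t\le Ce^{-ct}(1+n)^2$. Using $\Phi=(O_t^\pm)^2$ in Eq. (18),

$$\Big|\frac d{dt}\|O_t^\pm\|_2\Big|\le Ce^{-ct}\|q^\mp\|_2,\qquad\text{so}\qquad\|O^\pm\|_2\le C\|q^\mp\|_2.$$

By Eq. (18), the means $a^\pm$ obey the linear equation of the pair $N=2$, with the extra term $-k_2(a^\dagger a^2)^\pm$. Take $\Phi$ to be the quadratic form (4) for this pair, evaluated on the means. Then

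$$0\le-(c-Ck_2)\big(\|a^+\|_2^2+\|a^-\|_2^2\big).$$

For small $k_2$ this forces $a^\pm=0$ almost surely. Therefore $\langle M^2\rangle\to\|q^+-q^-\|_2^2/4=0$. ∎

## IV. Conclusions

We have shown that the passage from QAD to QOD is a steady-state phase transition of large oscillator networks at fixed quantum noise. Above the threshold, order arises in every steady state, and the chosen pattern persists for a time exponential in $N$. Below it, the order parameter vanishes as $N\to\infty$. The window containing the transition shrinks to the threshold (3) as $k_2/\omega\to0$. The controlling parameter is $k_2/\omega$, and the condition $k_2<k_1$ used in Ref. [5] is not needed.

The results have definite limits. We have not computed $k_0$ or $\mu_0$, so we do not claim that they cover the value $k_2/\omega=0.1$ simulated in Ref. [5]. Order is proved in an interval above the threshold, and the behavior inside the transition window is not resolved. At bounded degree, the proof of Theorem 2(a) needs a dephasing rate of at least order $k_2^2/\omega$, while Theorems 1 and 2(b) need none. Removing that assumption and treating Euclidean lattices remain open.
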